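\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbW}{\mathbb{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ftau}{\boldsymbol{\tau}}
\newcommand{\tHS}{\boldsymbol{\mathcal{S}}}
\newcommand{\dil}{\mathfrak{s}}
\newcommand{\dGH}{\mathtt{d}_{\mathrm{GH}}}
\newcommand{\dgr}{\mathtt{d}_{\mathrm{gr}}}
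\newcommand{\para}[1]{\medskip\noindent\emph{#1.}\ }

\title[Fluctuations of the Horton--Strahler number: a short proof]
{A short proof of the limit theorem for the Horton--Strahler number of stable Galton--Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J80, 60F05, 60C05, 05C05}
\keywords{Horton--Strahler number, Strahler dilation, Galton--Watson trees, stable trees, Poisson sampling}

\begin{document}

\begin{abstract}
Khanfir proved that the weighted Horton--Strahler number of a stable Galton--Watson tree conditioned on its size, once exponentiated and rescaled, converges in law together with the tree. The limit is an explicit functional of the stable L\'evy tree, the Strahler dilation. We give a short proof of this theorem for every index $\alpha\in(1,2]$. It rests on two tail bounds for the unconditioned tree with exponential edge lengths, both drawn from one identity at the first branch point. One bound comes from a linear differential inequality, and the other is an analogue of Lundberg's ruin inequality. Their constants match, and Poisson sampling carries them to the stable tree. The proof needs no pruning, no conditioning on the value of the Horton--Strahler number, and no spinal decomposition.
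\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Horton--Strahler number records how large a perfect binary tree can be found inside a given finite rooted tree. To study its fluctuations on random trees, Khanfir~\cite{Kha24} introduced the following real-valued refinement.

\begin{definition}
\label{def_HS}
A \emph{weighted tree} $\bt$ is a finite rooted tree with a number in $[0,1)$, called a weight, written on every leaf. Its \emph{weighted Horton--Strahler number} $\tHS(\bt)$ is computed from the leaves down.
\begin{itemize}
\item[(a)] If $\bt$ has only one vertex, then $\tHS(\bt)$ is the weight of that vertex.
\item[(b)] If the children of the root carry the weighted trees $\bt_1,\ldots,\bt_k$, then $\tHS(\bt)$ is the largest of the numbers $\tHS(\bt_i)$ and $1+\min(\tHS(\bt_i),\tHS(\bt_j))$, $i\neq j$.
\end{itemize}
\end{definition}

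The integer part of $\tHS(\bt)$ is the classic Horton--Strahler number. The purpose of this article is to give a short proof of the main result of \cite{Kha24}, a limit theorem for $\tHS$ on large stable Galton--Watson trees. We fix $\alpha\in(1,2]$ and set
\[
\beta=\tfrac1{\alpha-1},\qquad \gamma=\ln\tfrac{\alpha}{\alpha-1},\qquad \delta=e^{\gamma(\alpha-1)},\qquad \kappa=1-\tfrac1\alpha,\qquad a_n=(n/\alpha)^{1/\alpha}.
\]
We often use the relations $\kappa=e^{-\gamma}=\delta^{-\beta}$, $\kappa\beta=1/\alpha$ and $n/a_n=\alpha(n/\alpha)^\kappa$. Let $\tau$ be a Galton--Watson tree whose offspring law $\mu_\alpha$ has the generating function
\[
\varphi_\alpha(s)=s+\tfrac1\alpha(1-s)^\alpha .
\]
This law is critical, with $\mu_\alpha(0)=1/\alpha$ and $\mu_\alpha(1)=0$. We obtain a weighted tree $\ftau$ by giving the leaves of $\tau$ independent weights, distributed as a random variable $W$ such that
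\begin{equation}
\label{law_W}
\P(W\leq x)=\frac{1-e^{-\gamma x}}{1-e^{-\gamma}}=\alpha(1-e^{-\gamma x}),\qquad x\in[0,1].
\end{equation}
We write $\P_n=\P(\,\cdot\mid\#\tau=n+1)$. The integer $n$ always tends to infinity within $\lfloor\alpha\rfloor\bbN$, so it is even when $\alpha=2$.

\para{Background}
The classic number goes back to the work of Horton~\cite{Hor45} and Strahler~\cite{Str52} on river networks. For a uniform binary tree with $n$ leaves, Flajolet, Raoult \& Vuillemin~\cite{FRV79} and Kemp~\cite{Kem79} found that its mean is $\log_4n$ plus a bounded term that keeps oscillating, and Devroye \& Kruszewski~\cite{DK95} proved concentration. The first order for conditioned Galton--Watson trees was obtained by Brandenberger, Devroye \& Reddad~\cite{BDR21} under a finite variance assumption, and by Khanfir~\cite{Kha23} in stable domains of attraction.

A second line of work explains what is special about the laws $\mu_\alpha$. They are preserved by Horton pruning, as shown by Burd, Waymire \& Winn~\cite{BWW00} for $\alpha=2$ and by Kovchegov \& Zaliapin~\cite{KZ21} in general. They are also preserved by the hereditary reductions of Duquesne \& Winkel~\cite{DW19}: see Kovchegov, Xu \& Zaliapin~\cite{KXZ23}.

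Finally, the scaling limit of $\tau$ is known from Aldous~\cite{Ald93} for $\alpha=2$ and from Duquesne~\cite{Duq03} in general; see also Kortchemski~\cite{Kor13}. Let $(\sT,d,\rho,\mu)$ be the stable tree with unit mass and branching mechanism $\lambda\mapsto\lambda^\alpha$, in the convention of Duquesne \& Le Gall~\cite{DLG02}. Writing $\dgr$ for the graph distance, one has
\begin{equation}
\label{duquesne}
X_n:=\Big(\tau,\tfrac{a_n}{n}\dgr,\varnothing,\tfrac1n\sum_{u\in\tau}\delta_u\Big)\ \text{ under }\P_n\ \xrightarrow[n\to\infty]{d}\ (\sT,d,\rho,\mu)
\end{equation}
in the rooted Gromov--Hausdorff--Prokhorov topology.

\para{Heuristic discussion}
Consider a property that passes from a subtree to the whole tree, and suppose that $\ftau$ has it with probability $b$. Then $\ftau$ contains two disjoint subtrees with this property with probability exactly $\kappa b$. What matters is that this is \emph{linear} in $b$. Suppose that we discard a proportion $\varepsilon$ of the trees with $\tHS\geq x-1$ because their branches are too short. A tree with $\tHS\geq x$ is built from two trees with $\tHS\geq x-1$, so one might expect to lose a proportion $2\varepsilon$ at level $x$. By linearity, the loss is only $\varepsilon$. Hence, controlling all $2^m$ branches of an embedded binary tree of height $m$ should cost no more than controlling one of them, and one branch is just a sum of independent exponential variables. Proposition~\ref{lower} makes this rigorous.

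\para{Strategy and main results}
Let $\bbW_m$ be the set of words of length at most $m$ on the alphabet $\{1,2\}$. We write $|u|$ for the length of a word $u$ and $\overleftarrow u$ for its parent. In any rooted tree, $\preceq$ is the ancestral order and $\wedge$ gives the most recent common ancestor. The next definition is \cite[Definition 8.3]{Kha24}.

\begin{definition}[Strahler dilation]
\label{def_dil}
Let $(T,d,\rho)$ be a rooted compact real tree. An \emph{embedding} of $\bbW_m$ into $T$ is an injective map $\psi:\bbW_m\to T$ with $\psi(u\wedge v)=\psi(u)\wedge\psi(v)$ for all $u,v$. With the conventions $\psi(\overleftarrow\varnothing)=\rho$ and $\sup\emptyset=0$, set for $0\leq k\leq m$
\[
\Sigma_\psi(u)=\sum_{v\preceq u}\delta^{|v|+1}d\big(\psi(\overleftarrow v),\psi(v)\big),
\qquad
\dil^{k,m}(T)=\sup_{\psi}\ \min_{k\leq|u|\leq m}\ \frac{\Sigma_\psi(u)}{|u|+1},
\]
where $\psi$ ranges over the embeddings of $\bbW_m$ into $T$. The \emph{Strahler dilation with base $\delta$} of $T$ is
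\[
\dil_\delta(T)=\lim_{k\to\infty}\lim_{m\to\infty}\dil^{k,m}(T).
\]
\end{definition}

Here is the result that we reprove.

\begin{theorem}[{Khanfir~\cite[Theorem 1.6]{Kha24}}]
\label{main}
The map $\dil_\delta$ is measurable, and $0<\dil_\delta(\sT)<\infty$ almost surely. Moreover,
\[
\Big(X_n\,,\ \frac{a_n}{n}\,\delta^{\tHS(\ftau)}\Big)\ \text{ under }\P_n\ \xrightarrow[n\to\infty,\ n\in\lfloor\alpha\rfloor\bbN]{d}\ \big(\sT,\dil_\delta(\sT)\big),
\]
for the product of the rooted Gromov--Hausdorff--Prokhorov topology and the topology of $(0,\infty)$.
\end{theorem}

The only earlier proof that we know of is the original one. It first constructs a scaling limit for $\tau$ under the degenerate conditioning $\tHS(\ftau)=x$, by means of a weighted pruning and a Cauchy criterion for height functions. It then establishes a spinal decomposition of that limit, uses it to compute the Strahler dilation of the limit, and finally exchanges the conditionings. These steps are of independent interest, but we neither use nor reprove them.

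We work instead with the unconditioned tree $\cT$ obtained from $\ftau$ by giving its edges independent exponential lengths. For all $r\in(0,1)$, $k\leq m$ and $z\geq\delta^{m+1}$, we show that
\begin{gather*}
\P\big(\delta^{\tHS(\cT)}\geq z\big)=z^{-\beta},\qquad
\P\big(\dil^{m,m}(\cT)>z\big)\leq C_m\,z^{-\beta},\\
\P\big(\delta^{\tHS(\cT)}\geq z\,;\ \dil^{k,m}(\cT)<rz\big)\leq e^{-\eta k}z^{-\beta},
\end{gather*}
where $C_m\to1$ and $\eta=\eta(r)>0$. The last bound says that the dilation is essentially at least $\delta^{\tHS}$. The first two say that its tail is no heavier than that of $\delta^{\tHS}$, so the two quantities must essentially agree. Now a rescaled copy of $\cT$ sits isometrically inside the stable tree, as the subtree spanned by a Poisson sample of points. The three estimates thus become statements about $\sT$, and they give the following.

\begin{theorem}
\label{sampling}
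Let $\sT_j$ be the subtree of $\sT$ spanned by the root and the first $j$ terms of an i.i.d.~sequence of points with law $\mu$, which carry independent weights with law \eqref{law_W}. Then $0<\dil_\delta(\sT)<\infty$ almost surely, and
\[
V_j:=\frac{\delta^{\tHS(\sT_j)}}{\alpha j^{\kappa}}\ \xrightarrow[j\to\infty]{\P}\ \dil_\delta(\sT).
\]
\end{theorem}

Theorem~\ref{main} follows because an event that is unlikely along the sequence $(\sT_j)$ is also unlikely under $\P_n$.

The two inequalities above, and their use through Poisson sampling, are the contribution of this article. Several auxiliary ideas are Khanfir's: Proposition~\ref{law_HS}, Lemma~\ref{lsc}, bounding $\dil_\delta$ from above through $\dil^{m,m}$, and reaching the conditioning on the size through a nested sequence of trees. In \cite[Section 9.2]{Kha24}, where a form of Theorem~\ref{sampling} is implicit, that sequence comes from the algorithm of Marchal~\cite{Mar08}. We prove all that we need of these. Apart from textbook facts, our only inputs are \eqref{duquesne} and the classical results stated in Section~\ref{tools}.

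\para{Organisation of paper}
Section~\ref{framework} fixes the notation, and Section~\ref{tools} lists the results that we quote. Section~\ref{section_HS} contains the identity at the first branch point and the law of $\tHS(\ftau)$. The two tail bounds are proved in Section~\ref{section_dil}. Section~\ref{section_proofs} deduces Theorem~\ref{sampling} and then Theorem~\ref{main}.

\section{Framework, notation, and definitions}
\label{framework}

\subsection{Real trees and embeddings}

In a rooted compact real tree $(T,d,\rho)$, the height of a point $\sigma$ is $|\sigma|=d(\rho,\sigma)$, and
\begin{equation}
\label{gromov}
2|\sigma\wedge\sigma'|=|\sigma|+|\sigma'|-d(\sigma,\sigma').
\end{equation}
We write $\lambda\cdot T$ for $(T,\lambda d,\rho)$. The rooted Gromov--Hausdorff distance $\dGH$ between two rooted compact metric spaces is half the infimum of the distortions of the correspondences that match their roots. It makes the set $\bbT_\bbR$ of isometry classes of rooted compact real trees a Polish space; see Evans~\cite{Eva08}.

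A map $\psi:\bbW_m\to T$ is an embedding if and only if
\begin{equation}
\label{criterion}
\psi(u)=\psi(u1)\wedge\psi(u2)\quad\text{and}\quad\psi(u)\notin\{\psi(u1),\psi(u2)\}\qquad\text{whenever }|u|<m.
\end{equation}
The condition is clearly necessary. If it holds, then $\psi$ is strictly increasing for $\preceq$, and the points $\psi(u1)$ and $\psi(u2)$ are incomparable. So for $v\succeq u1$ and $w\succeq u2$, the points $\psi(v)$ and $\psi(w)$ are distinct and $\psi(v)\wedge\psi(w)=\psi(u)$. Thus $\psi$ is an embedding.

The quantity $\dil^{k,m}(T)$ is nondecreasing in $k$. It is nonincreasing in $m$, because embeddings can be restricted. Hence the limits in Definition~\ref{def_dil} exist, and for all $k$,
\begin{equation}
\label{order}
\dil^{k,m}\leq\dil^{m,m}\quad(m\geq k),\qquad\qquad
\lim_{m\to\infty}\dil^{k,m}\ \leq\ \dil_\delta\ \leq\ \liminf_{m\to\infty}\dil^{m,m}.
\end{equation}
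It is also immediate that $\dil^{k,m}(\lambda\cdot T)=\lambda\,\dil^{k,m}(T)$, and that $\dil^{k,m}(T')\leq\dil^{k,m}(T)$ if $T'$ is a closed subtree of $T$ with the same root.

\subsection{Weighted trees with edge lengths}
\label{edge_lengths}

Take a weighted tree in which no vertex has exactly one child, and give each vertex $u$ a length $l_u>0$. Join $u$ to its parent by a segment of length $l_u$, called the edge below $u$. The ancestor, which has no parent, is joined in this way to an extra point $\rho$. The result $T$ is a real tree rooted at $\rho$, which we call a \emph{weighted tree with edge lengths}. We do not count $\rho$ as a vertex. We write $\#T$ for the number of vertices, $\#\partial T$ for the number of leaves, and $\tHS(T)$ for the number given by Definition~\ref{def_HS}. These three numbers do not depend on the lengths. The order of siblings plays no role.

Such a tree decomposes at its lowest vertex $o$. Let $L=d(\rho,o)$, let $K\neq1$ be the number of children of $o$, and let $T_1,\ldots,T_K$ be the weighted trees with edge lengths that grow from $o$, each rooted at $o$. By \eqref{criterion}, there are two ways to obtain an embedding $\psi$ of $\bbW_m$ into $T$ from embeddings into the $T_i$.
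\begin{itemize}
\item[(A)] Take an embedding $\psi'$ of $\bbW_m$ into some $T_i$ and view it as a map $\psi$ into $T$. Then
\[
\Sigma_\psi(u)=\delta L+\Sigma_{\psi'}(u).
\]
\item[(B)] Take embeddings $\psi_1,\psi_2$ of $\bbW_{m-1}$ into two different trees $T_i$, neither taking the value $o$. Set $\psi(\varnothing)=o$ and $\psi(\iota u)=\psi_\iota(u)$ for $\iota\in\{1,2\}$. Then
\[
\Sigma_\psi(\varnothing)=\delta L,\qquad \Sigma_\psi(\iota u)=\delta L+\delta\,\Sigma_{\psi_\iota}(u).
\]
\end{itemize}
If $m\geq1$, every embedding is of one of these types. Indeed, $\psi(\varnothing)$ must be a branch point, so it either lies in some $T_i\setminus\{o\}$, which gives (A), or equals $o$, which gives (B).

From now on, $\cT$ is the tree $\ftau$ equipped with independent exponential lengths of mean $1$. In its decomposition, $L$ is exponential with mean $1$ and independent of $(K,\cT_1,\ldots,\cT_K)$. The law of $K$ is $\mu_\alpha$, and given $K$, the $\cT_i$ are independent copies of $\cT$.

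\section{Preliminary tools}
\label{tools}

This section collects the classical results that we use besides \eqref{duquesne}. None of them involves the Horton--Strahler number.

\subsection{Poisson sampling of the stable tree}

Let $\sT$ and $(\sT_j)_{j\geq1}$ be as in Theorem~\ref{sampling}, and let $(N(s))_{s\geq0}$ be an independent Poisson process with rate $1$. Define the $\sigma$-finite measures
\[
\nu(\dd s)=\frac{s^{-1-1/\alpha}}{\alpha\,\Gamma(\kappa)}\,\dd s\quad\text{on }(0,\infty),\qquad\qquad \bN=\nu\otimes\P,
\]
and denote by $\zeta$ the first coordinate under $\bN$. By the scaling property of the excursion measure \cite{DLG02,Duq03}, the tree $\zeta^\kappa\cdot\sT$ with the measure $\zeta\mu$ is, under $\bN$, the L\'evy tree with branching mechanism $\lambda\mapsto\lambda^\alpha$. Its subtree spanned by Poisson marks of intensity $\lambda$ is $\zeta^\kappa\cdot\sT_{N(\lambda\zeta)}$, and
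\[
\bN\big(N(\lambda\zeta)\geq1\big)=\int(1-e^{-\lambda s})\,\nu(\dd s)=\lambda^{1/\alpha}.
\]
The stable case of a theorem of Duquesne \& Le Gall reads as follows.

\begin{theorem}[{\cite[Theorem 3.2.1]{DLG02}}]
\label{DLG}
Let $\lambda>0$. Under $\bN(\,\cdot\mid N(\lambda\zeta)\geq1)$, the tree $\zeta^\kappa\cdot\sT_{N(\lambda\zeta)}$ has one leaf for each mark. It is the family tree of a Galton--Watson process started from one individual, with offspring law $\mu_\alpha$ and independent exponential lifetimes of rate $\alpha\lambda^\kappa$.
\end{theorem}

Thus, for every measurable $F\geq0$ on weighted trees with edge lengths,
\begin{equation}
\label{poisson}
\bN\Big[F\big(\alpha(\lambda\zeta)^\kappa\cdot\sT_{N(\lambda\zeta)}\big)\,;\ N(\lambda\zeta)\geq1\Big]=\lambda^{1/\alpha}\,\E[F(\cT)].
\end{equation}
In particular, $\sT_j$ is almost surely a weighted tree with edge lengths that has $j$ leaves. One passes from $\sT_j$ to $\sT_{j+1}$ by attaching a leaf either to a branch point or to a new vertex inside an edge. The maximum in Definition~\ref{def_HS}~(b) is at least each $\tHS(\bt_i)$, is nondecreasing in each of them, and cannot decrease when a subtree is added. Also, the sampled points are dense in $\sT$ because $\mu$ has full support. Therefore, almost surely,
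\begin{equation}
\label{nested}
\#\sT_j<\#\sT_{j+1},\qquad \tHS(\sT_j)\leq\tHS(\sT_{j+1}),\qquad \dGH(\sT_j,\sT)\longrightarrow0.
\end{equation}

\subsection{The size of a stable Galton--Watson tree}

\begin{proposition}
\label{size}
\begin{itemize}
\item[(i)] The sequence $n^{1+1/\alpha}\,\P(\#\tau=n+1)$ has a limit in $(0,\infty)$ as $n\to\infty$ in $\lfloor\alpha\rfloor\bbN$.
\item[(ii)] The numbers of children of the vertices of $\tau$, read in depth-first order, can be realized as the first $\#\tau$ terms of an i.i.d.~sequence with law $\mu_\alpha$.
\end{itemize}
\end{proposition}

\begin{proof}
Point (i) is the Otter--Dwass formula combined with the local limit theorem; see \cite[Lemma 1.11]{Kor12} for $\alpha<2$. For $\alpha=2$ it is Stirling's formula for the Catalan numbers. For (ii), see \cite[Section 1]{LG05}.
\end{proof}

\section{The weighted Horton--Strahler number}
\label{section_HS}

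Both of our tail bounds, and the law of $\tHS(\cT)$, come from the next identity. Computations of this kind underlie the invariance results of \cite{BWW00,DW19,KZ21}.

\begin{lemma}
\label{branching}
Let $A$ and $B$ be measurable sets of weighted trees with edge lengths. Set $a=\P(\cT\in A)$ and $b=\P(\cT\in A\cup B)$. The probability that at least one of $\cT_1,\ldots,\cT_K$ is in $A$, or at least two of them are in $B$, equals
\[
a-b^{\alpha-1}(a-\kappa b).
\]
\end{lemma}

\begin{proof}
The event fails exactly when all the $\cT_i$ lie outside $A\cup B$, except for at most one that lies in $B\setminus A$. This has probability
\[
\varphi_\alpha(1-b)+(b-a)\varphi_\alpha'(1-b)=1-b+\tfrac1\alpha b^\alpha+(b-a)(1-b^{\alpha-1})=1-a+b^{\alpha-1}(a-\kappa b).\qedhere
\]
\end{proof}

Point (i) below is part of \cite[Proposition 4.5]{Kha24}, and point (ii) is a version of \cite[Proposition 3.5]{Kha23}.

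\begin{proposition}
\label{law_HS}
For all $x\geq0$,
\[
\textup{(i)}\quad\P(\tHS(\cT)\geq x)=e^{-\gamma x}=(\delta^x)^{-\beta},\qquad\qquad
\textup{(ii)}\quad\E\big[\#\partial\cT\,;\ \tHS(\cT)<x\big]\leq\delta^x/\alpha .
\]
\end{proposition}

\begin{proof}
Let $f(x)=\P(\tHS(\cT)\geq x)$. If $x<1$, then $\tHS(\cT)<x$ means that $K=0$ and that the only weight is less than $x$. So $f(x)=e^{-\gamma x}$ by \eqref{law_W}. If $x\geq1$, then $\tHS(\cT)\geq x$ means that one $\cT_i$ has $\tHS\geq x$ or that two have $\tHS\geq x-1$. Lemma~\ref{branching} gives
\[
f(x-1)^{\alpha-1}\big(f(x)-\kappa f(x-1)\big)=0,
\]
and (i) follows by induction on $\lfloor x\rfloor$.

For (ii), let $e_h$ be the contribution to the expectation of the leaves of generation $h$. Then $e_0\leq\mu_\alpha(0)=1/\alpha$. Since $\tHS(\cT)<x$ forces $\tHS(\cT_i)<x$ for all $i$, we have $e_{h+1}\leq\varphi_\alpha'(1-e^{-\gamma x})\,e_h=(1-\delta^{-x})e_h$. It remains to sum over $h$.
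\end{proof}

\section{The Strahler dilation of Galton--Watson trees with edge lengths}
\label{section_dil}

\subsection{Measurability}

We begin with a deterministic fact, which is \cite[Proposition 8.4]{Kha24}.

\begin{lemma}
\label{lsc}
Each $\dil^{k,m}$ is lower semicontinuous on $\bbT_\bbR$. Consequently, $\dil_\delta$ is measurable.
\end{lemma}

\begin{proof}
Let $T^{j}\to T$ in $\bbT_\bbR$, and let $\psi$ be an embedding of $\bbW_m$ into $T$. Take correspondences between $T^j$ and $T$ that match the roots and whose distortions tend to $0$. For $|w|=m$, let $\psi_j(w)\in T^j$ correspond to $\psi(w)$. For shorter words, set recursively $\psi_j(u)=\psi_j(u1)\wedge\psi_j(u2)$. Then
\[
|\psi_j(u)|=\min\big\{|\psi_j(w)\wedge\psi_j(w')|\ :\ w,w'\succeq u,\ |w|=|w'|=m\big\},
\]
and the same formula holds for $\psi$. By \eqref{gromov}, $|\psi_j(u)|\to|\psi(u)|$ for all $u\in\bbW_m$. So $\psi_j$ satisfies \eqref{criterion} for large $j$. Moreover $\Sigma_{\psi_j}(u)\to\Sigma_\psi(u)$, because the distances in these sums are differences of heights. As $\psi$ is arbitrary, $\liminf_j\dil^{k,m}(T^j)\geq\dil^{k,m}(T)$.
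\end{proof}

\subsection{The upper bound}

\begin{proposition}
\label{upper}
There are finite constants $C_m$, with $C_m\to1$, such that
\[
\P\big(\dil^{m,m}(\cT)>z\big)\leq C_m\,z^{-\beta}\qquad\text{for all }m\geq0\text{ and }z>0.
\]
\end{proposition}

\begin{proof}
Define $Y_m(T)=L+M_m(T)$ by recursion on the tree $T$, as follows. If $K=0$ then $M_m(T)=0$. Otherwise, $M_m(T)$ is the largest of the numbers $Y_m(T_i)$ and, when $m\geq1$, of the numbers $\delta\min(Y_{m-1}(T_i),Y_{m-1}(T_j))$ with $i\neq j$. Thus $Y_0$ is the height of the tree. We claim that
\begin{equation}
\label{Y_facts}
Y_m\leq\delta Y_{m-1}\quad(m\geq1),\qquad\qquad (m+1)\,\dil^{m,m}\leq\delta Y_m\quad(m\geq0).
\end{equation}
Both are proved by induction on $\#T$. For the first, the induction hypothesis gives $M_m(T)\leq\delta\max_iY_{m-1}(T_i)\leq\delta M_{m-1}(T)$. The second is an equality for $m=0$. For $m\geq1$, an embedding $\psi$ is of type (A) or (B), and in both cases the induction hypothesis gives $\min_{|u|=m}\Sigma_\psi(u)\leq\delta L+\delta M_m(T)$.

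Set $c_0=\delta/\kappa$, which exceeds $\beta$, and $c_m=c_{m-1}(1-\beta/c_{m-1})^{-1/\beta}$. By convexity, $c_m\geq c_{m-1}+1$. So $c_m\to\infty$, then $c_m-c_{m-1}\to1$, and finally $c_m\sim m$. By \eqref{Y_facts}, the proposition holds with $C_m=(c_m/(m+1))^\beta$ once we show that
\begin{equation}
\label{Y_tail}
\P\big(\delta Y_m(\cT)>x\big)\leq(c_m/x)^\beta\qquad\text{for all }x>0.
\end{equation}
We argue by induction on $m$. Let $g(x)=\P(Y_m(\cT)>x)$. Since $L$ is exponential and independent of $M_m(\cT)$, we have $g(x)=e^{-x}+\int_0^xe^{s-x}\,\P(M_m(\cT)>s)\,\dd s$. Hence $g$ is Lipschitz, $g(0)=1$, and for almost every $x>0$,
\[
g'(x)=\P(M_m(\cT)>x)-g(x).
\]
If $m=0$, Lemma~\ref{branching} with $A=\{Y_0>x\}$ and $B=\emptyset$ gives $g'=-g^\alpha/\alpha$. So $g(x)=(1+\kappa x)^{-\beta}$, which implies \eqref{Y_tail}.

Now let $m\geq1$ and write $c=c_{m-1}$. We apply Lemma~\ref{branching} to $A=\{Y_m>x\}$ and $B=\{\delta Y_{m-1}>x\}$. As $A\subset B$ by \eqref{Y_facts}, the induction hypothesis gives
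\[
g'(x)=\kappa b^\alpha-g(x)\,b^{\alpha-1},\qquad\text{where}\quad g(x)\leq b=\P(\cT\in B)\leq(c/x)^\beta .
\]
As a function of $b$, the right-hand side has derivative $(\alpha-1)b^{\alpha-2}(b-g(x))$, so it is nondecreasing on $[g(x),\infty)$. Replacing $b$ by $(c/x)^\beta$ leaves the linear inequality
\[
g'(x)\leq\kappa\Big(\frac cx\Big)^{\beta+1}-\frac cx\,g(x),\qquad\text{that is,}\qquad\big(x^cg(x)\big)'\leq\kappa\,c^{\beta+1}x^{c-\beta-1}.
\]
Since $c>\beta$, we may integrate from $0$ and obtain $g(x)\leq\kappa\frac{c}{c-\beta}(c/x)^\beta=\kappa(c_m/x)^\beta$. As $\kappa\delta^\beta=1$, evaluating this at $x/\delta$ yields \eqref{Y_tail}.
\end{proof}

\subsection{The lower bound}

We think of each branch of an embedding as a gambler with initial capital $y$. At each edge, the gambler earns the rescaled length of the edge and pays a fee $c<1$. We look for an embedding in which no gambler is ruined. The proof adapts the inductive proof of Lundberg's inequality for a single gambler, as found in Kingman~\cite{Kin70}.

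\begin{proposition}
\label{lower}
For every $r\in(0,1)$, there is $\eta>0$ such that for all $0\leq k\leq m$ and $z\geq\delta^{m+1}$,
\[
\P\big(\delta^{\tHS(\cT)}\geq z\,;\ \dil^{k,m}(\cT)<rz\big)\leq e^{-\eta k}z^{-\beta}.
\]
\end{proposition}

\begin{proof}
Choose $\theta>0$ so small that $c:=\theta^{-1}\ln(1+\theta)>r$. For $x\geq0$ and $y\in\bbR$, we define a set $A_x(y)\subset\{\tHS\geq x\}$ of weighted trees with edge lengths. It is empty if $y<0$. It equals $\{\tHS\geq x\}$ if $y\geq0$ and $x<1$. If $y\geq0$ and $x\geq1$, it consists of the trees $T$ with $\tHS(T)\geq x$ that admit an embedding $\psi$ of $\bbW_{\lfloor x\rfloor-1}$, with values among the vertices of $T$, such that
\begin{equation}
\label{no_ruin}
y+\delta^{-x}\,\Sigma_\psi(u)\geq c\,(|u|+1)\qquad\text{for all }u\in\bbW_{\lfloor x\rfloor-1}.
\end{equation}
The sets $A_x(y)$ increase with $y$. By Proposition~\ref{law_HS}~(i), the number
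\[
F_x(y):=1-e^{\gamma x}\,\P(\cT\in A_x(y))
\]
is the conditional probability that $\cT\notin A_x(y)$ given $\tHS(\cT)\geq x$. We will show that
\begin{equation}
\label{lundberg}
F_x(y)\leq e^{-\theta y}\qquad\text{for all }x\geq0\text{ and }y\in\bbR.
\end{equation}
This implies the proposition with $\eta=\theta(c-r)$. Indeed, take $x=\log_\delta z\geq m+1$ and $y=(c-r)k$. Then \eqref{no_ruin} gives $\Sigma_\psi(u)\geq rz(|u|+1)$ whenever $|u|\geq k$, so that $\dil^{k,m}\geq rz$ on $A_x(y)$.

The bound \eqref{lundberg} is trivial when $x<1$ or $y<0$. Fix $x\geq1$, assume \eqref{lundberg} for $x-1$, and set $p=\delta^{1-x}\in(0,1]$. For $y\geq0$, let $E(y)$ be the event that one of the $\cT_i$ is in $A_x(y)$ or that two of them are in $A_{x-1}(y-c)$. These events increase with $y$ and are independent of $L$. We claim that
\begin{equation}
\label{inclusion}
E(y)\ \subset\ E(y+pL)\ \subset\ \{\cT\in A_x(y)\}.
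\end{equation}
Only the second inclusion needs proof. On $E(y+pL)$ we have $\tHS(\cT)\geq x$. If some $\cT_i$ is in $A_x(y+pL)$, then construction (A) adds $pL$ to every $\delta^{-x}\Sigma(u)$, which gives \eqref{no_ruin}. Suppose now that two of the $\cT_i$ are in $A_{x-1}(y+pL-c)$. This set is then nonempty, so $y+pL\geq c$, which is \eqref{no_ruin} for $u=\varnothing$ and $\psi(\varnothing)=o$. If $x<2$, nothing more is required. If $x\geq2$, construction (B) gives
\[
y+\delta^{-x}\Sigma_\psi(\iota u)=c+(y+pL-c)+\delta^{-(x-1)}\Sigma_{\psi_\iota}(u)\geq c\,(|u|+2).
\]
This proves \eqref{inclusion}.

Next, let $a=\P(\cT\in A_x(y))$ and $b=\P(\cT\in A_x(y)\cup A_{x-1}(y-c))$. By Lemma~\ref{branching},
\[
\P(E(y))=a-b^{\alpha-1}(a-\kappa b).
\]
By \eqref{inclusion} this is at most $a$, and therefore $a-\kappa b\geq0$. Moreover, $b\leq\P(\tHS(\cT)\geq x-1)$, so $b^{\alpha-1}\leq p$. We obtain the linear bound
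\[
\P(E(y))\ \geq\ (1-p)a+p\kappa b\ \geq\ (1-p)a+p\kappa\,\P(\cT\in A_{x-1}(y-c)).
\]
Since $\kappa e^{\gamma x}=e^{\gamma(x-1)}$, this reads
\[
1-e^{\gamma x}\,\P(E(y))\leq(1-p)F_x(y)+pF_{x-1}(y-c)\qquad\text{for all }y\geq0.
\]
We now condition on $L$ and use the second inclusion in \eqref{inclusion}. For $y\geq0$, this gives
\[
F_x(y)\leq\E\big[(1-p)F_x(y+pL)+pF_{x-1}(y+pL-c)\big].
\]
Let $\Delta=\sup_{y\geq0}(F_x(y)-e^{-\theta y})$, which is finite. We have $e^{\theta c}=1+\theta$ and $\E[e^{-\theta pL}]=1/(1+p\theta)$. By the induction hypothesis, for all $y\geq0$,
\[
F_x(y)\leq(1-p)\Delta+e^{-\theta y}\,\frac{1-p+pe^{\theta c}}{1+p\theta}=(1-p)\Delta+e^{-\theta y}.
\]
Thus $\Delta\leq(1-p)\Delta$, so $\Delta\leq0$. This is \eqref{lundberg} for $x$.
\end{proof}

\section{Proofs of Theorems~\ref{main} and \ref{sampling}}
\label{section_proofs}

\subsection{Proof of Theorem~\ref{sampling}}

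Under $\bN$, we set
\[
Z=\zeta^\kappa\,\dil_\delta(\sT),\qquad Z^{k,m}=\zeta^\kappa\,\dil^{k,m}(\sT),\qquad Z_\lambda=\frac{\delta^{\tHS(\sT_{N(\lambda\zeta)})}}{\alpha\lambda^\kappa},
\]
with $Z_\lambda=0$ if $N(\lambda\zeta)=0$. By \eqref{nested} and Lemma~\ref{lsc}, $\zeta^\kappa\dil^{k,m}(\sT_{N(\lambda\zeta)})$ increases to $Z^{k,m}$ as $\lambda\to\infty$.

\para{Step 1: transferring the estimates}
Let $z>0$ and $r\in(0,1)$. We insert Propositions~\ref{law_HS} and \ref{lower} into \eqref{poisson}, at the level $\alpha\lambda^\kappa z$, and note that $\lambda^{1/\alpha}(\alpha\lambda^\kappa z)^{-\beta}=(\alpha z)^{-\beta}$. For fixed $k\leq m$ and all large $\lambda$, we get
\begin{align}
\label{N1}
\bN(Z_\lambda\geq z)&=(\alpha z)^{-\beta},\\
\label{N2}
\bN(Z_\lambda\geq z\,;\ Z^{k,m}<rz)&\leq e^{-\eta k}(\alpha z)^{-\beta},\\
\label{N3}
\bN(Z_\lambda<z\,;\ N(\lambda\zeta)\geq\lambda)&\leq\lambda^{1/\alpha}\cdot\lambda^{-1}\cdot\lambda^\kappa z=z,
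\end{align}
where the last line uses Markov's inequality for the number of leaves. In the same way, Proposition~\ref{upper} gives $\bN(Z^{m,m}>z)\leq C_m(\alpha z)^{-\beta}$ after letting $\lambda\to\infty$. By \eqref{order} and Fatou's lemma, $\bN(Z>z)\leq(\alpha z)^{-\beta}$. As this bound is continuous in $z$,
\begin{equation}
\label{N4}
\bN(Z\geq z)\leq(\alpha z)^{-\beta}\qquad\text{for all }z>0.
\end{equation}
In particular, $\dil_\delta(\sT)<\infty$ almost surely.

\para{Step 2: convergence of $Z_\lambda$}
For fixed $k$, the sets $\{Z<rz\leq Z^{k,m}\}$ have finite $\bN$-measure because $Z^{k,m}\leq Z^{m,m}$. By \eqref{order}, they decrease to the empty set as $m\to\infty$. By \eqref{N2},
\[
\limsup_{\lambda\to\infty}\bN(Z_\lambda\geq z\,;\ Z<rz)\leq e^{-\eta k}(\alpha z)^{-\beta}+\bN(Z<rz\leq Z^{k,m}).
\]
Letting $m\to\infty$ and then $k\to\infty$, we find
\begin{equation}
\label{one_side}
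\lim_{\lambda\to\infty}\bN(Z_\lambda\geq z\,;\ Z<rz)=0.
\end{equation}
The other direction follows by comparing masses. By \eqref{N1}, \eqref{N4} and \eqref{one_side},
\begin{align*}
\bN(Z_\lambda<z\leq Z)&\leq\bN(Z_\lambda<z\,;\ Z\geq rz)\\
&=\bN(Z\geq rz)-\bN(Z_\lambda\geq z)+\bN(Z_\lambda\geq z\,;\ Z<rz)\\
&\leq(r^{-\beta}-1)(\alpha z)^{-\beta}+o(1).
\end{align*}
Since $r$ is arbitrarily close to $1$,
\begin{equation}
\label{other_side}
\lim_{\lambda\to\infty}\bN(Z_\lambda<z\leq Z)=0.
\end{equation}
Let $I\subset(0,\infty)$ be a compact interval of positive length, and consider the probability measure $\bN_I=\bN(\,\cdot\mid\zeta\in I)$. Fix $\varepsilon>0$ and an integer $i\geq0$. On $\{i\varepsilon\leq Z<(i+1)\varepsilon\}$, \eqref{one_side} and \eqref{other_side} show that $i\varepsilon\leq Z_\lambda<(i+2)\varepsilon$, except on a set whose measure tends to $0$. As $Z$ is finite, we conclude that
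\begin{equation}
\label{in_measure}
Z_\lambda\xrightarrow[\lambda\to\infty]{}Z\qquad\text{in $\bN_I$-probability.}
\end{equation}

\para{Step 3: removing the Poisson process}
Under $\bN_I$, the family $(\sT,(\sT_j)_{j\geq1})$ has the same law as under $\P$, and $N(\lambda\zeta)/\lambda\to\zeta$ almost surely. With $I=[2,3]$, \eqref{N3} and \eqref{in_measure} give $\nu(I)\,\P(\dil_\delta(\sT)=0)\leq z$ for all $z>0$. So $\dil_\delta(\sT)>0$ almost surely.

Now let $\varepsilon\in(0,1/3)$ and $I=[1+\varepsilon,1+2\varepsilon]$. Almost surely under $\bN_I$, for all large $j$, we have $N(j\zeta)\geq j$ and hence $V_j\leq Z_j$ by \eqref{nested}. Since $Z\leq(1+2\varepsilon)\dil_\delta(\sT)$, \eqref{in_measure} yields
\[
\P\big(V_j>(1+3\varepsilon)\dil_\delta(\sT)\big)\longrightarrow0.
\]
With $I=[1-2\varepsilon,1-\varepsilon]$, we have instead $V_j\geq Z_j$ for large $j$ and $Z\geq(1-2\varepsilon)\dil_\delta(\sT)$. So $\P(V_j<(1-3\varepsilon)\dil_\delta(\sT))\to0$, and the theorem is proved.\qed

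\medskip
Monotonicity makes this convergence locally uniform:
\begin{equation}
\label{uniform}
\max_{n/2\leq j\leq n}\big|V_j-\dil_\delta(\sT)\big|\xrightarrow[n\to\infty]{\P}0.
\end{equation}
To see this, fix an integer $M\geq1$ and set $j_i=\lfloor(M+i)n/(2M)\rfloor$ for $0\leq i\leq M$. By \eqref{nested}, for $j_i\leq j\leq j_{i+1}$,
\[
(j_i/j_{i+1})^\kappa\,V_{j_i}\leq V_j\leq(j_{i+1}/j_i)^\kappa\,V_{j_{i+1}}.
\]
The $M+1$ variables $V_{j_i}$ converge in probability to $\dil_\delta(\sT)$, and $\lim_nj_{i+1}/j_i\leq1+1/M$. Letting $M\to\infty$ gives \eqref{uniform}.

\subsection{Proof of Theorem~\ref{main}}

Two lemmas take us from the sampled trees to $\P_n$. Let $(\xi_j)_{j\geq1}$ be independent of $(\sT,(\sT_j)_{j\geq1})$, where $\xi_1$ has the Gamma law with shape $\kappa$ and the increments $\xi_{j+1}-\xi_j$ are further independent exponential variables of mean $1$. Then $\xi_j$ has the Gamma law with shape $j-1/\alpha$, and $\xi_j/j\to1$ almost surely.

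\begin{lemma}
\label{transfer}
There is $C<\infty$ such that for all large $n\in\lfloor\alpha\rfloor\bbN$ and all measurable sets $B$ of weighted trees with edge lengths,
\[
\P_n(\cT\in B)\leq C\,\P\big(\alpha\xi_j^\kappa\cdot\sT_j\in B\text{ for some }j\in[n/2,n]\big).
\]
\end{lemma}

\begin{proof}
The measure $\frac{s^j}{j!}e^{-s}\nu(\dd s)$ is $q_j$ times the law of $\xi_j$, where
\[
q_j=\frac{\Gamma(j-1/\alpha)}{\alpha\,\Gamma(\kappa)\,j!}=O(j^{-1-1/\alpha}).
\]
A tree with $n+1\geq2$ vertices, none of which has exactly one child, has between $n/2$ and $n$ leaves. So \eqref{poisson} with $\lambda=1$, split according to the value of $N(\zeta)$, gives
\[
\P(\cT\in B\,;\ \#\tau=n+1)=\sum_{n/2\leq j\leq n}q_j\,\P\big(\alpha\xi_j^\kappa\cdot\sT_j\in B\,;\ \#\sT_j=n+1\big).
\]
The events $\{\#\sT_j=n+1\}$ are disjoint by \eqref{nested}. By Proposition~\ref{size}~(i), the ratios $q_j/\P(\#\tau=n+1)$ are bounded uniformly over large $n$ and $j\geq n/2$. The lemma follows.
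\end{proof}

For a weighted tree with edge lengths $T$, we define
\[
R(T)=\alpha(\#\partial T)^\kappa,\qquad \widehat T=R(T)^{-1}\cdot T,\qquad V(T)=\delta^{\tHS(T)}/R(T).
\]

\begin{lemma}
\label{compare}
Under $\P_n$, we have $\frac{a_n}{n}R(\cT)\to1$ and $\dGH(\widehat\cT,X_n)\to0$ in probability.
\end{lemma}

\begin{proof}
By Proposition~\ref{size}~(ii) and Hoeffding's inequality,
\[
\P\Big(\Big|\frac{\#\partial\tau}{n+1}-\frac1\alpha\Big|\geq\varepsilon\,;\ \#\tau=n+1\Big)\leq2e^{-2\varepsilon^2(n+1)}.
\]
With Proposition~\ref{size}~(i), this shows that $\#\partial\tau/n\to1/\alpha$ in $\P_n$-probability. Since $n/a_n=\alpha(n/\alpha)^\kappa$, the first claim follows.

For a vertex $u$ of generation $|u|$ in $\tau$, let $h(u)$ be its height in $\cT$. Given $\tau$, this is a sum of $|u|+1$ independent exponential variables. Set $D=\max_{u\in\tau}\big|h(u)-|u|-1\big|$. Every edge of $\cT$ has length at most $1+2D$. By \eqref{gromov}, the distance in $\cT$ between two vertices differs from their graph distance by at most $4D$. Matching each vertex with all points of the closed edge below it, we get
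\[
\dGH\big(\cT,(\tau,\dgr,\varnothing)\big)\leq1+4D.
\]
Let $|\tau|$ be the height of $\tau$. Since $\E[e^{s(L-1)}]\leq e^{s^2}$ for $|s|\leq1/2$, a Chernoff bound with $s=\pm n^{-\kappa/2}$ and a union bound give, for large $n$,
\[
\P_n\big(D\geq\varepsilon n^\kappa\mid\tau\big)\leq2(n+1)\exp\big((|\tau|+1)n^{-\kappa}-\varepsilon n^{\kappa/2}\big).
\]
By \eqref{duquesne}, $|\tau|/n^\kappa$ is tight under $\P_n$. So $D/n^\kappa\to0$, and hence $\dGH(\frac{a_n}{n}\cdot\cT,X_n)\to0$, in probability. By the first claim and the same tightness, we may replace the factor $a_n/n$ in front of $\cT$ by $R(\cT)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The first assertion is contained in Lemma~\ref{lsc} and Theorem~\ref{sampling}. Let $\varepsilon>0$. By the theorems of Lusin and Tietze, there is a continuous function $G:\bbT_\bbR\to\bbR$ such that
\begin{equation}
\label{lusin}
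\P\big(|\dil_\delta(\sT)-G(\sT)|>\varepsilon\big)\leq\varepsilon .
\end{equation}
We apply Lemma~\ref{transfer} to $B=\{T:|V(T)-G(\widehat T)|>2\varepsilon\}$. For $T=\alpha\xi_j^\kappa\cdot\sT_j$, we have $V(T)=V_j$ and $\widehat T=(\xi_j/j)^\kappa\cdot\sT_j$. By \eqref{nested}, $G((\xi_j/j)^\kappa\cdot\sT_j)\to G(\sT)$ almost surely. Together with \eqref{uniform} and \eqref{lusin}, this gives
\begin{equation}
\label{close}
\limsup_{n\to\infty}\P_n\big(|V(\cT)-G(\widehat\cT)|>2\varepsilon\big)\leq C\varepsilon .
\end{equation}
On the other hand, by \eqref{duquesne}, Lemma~\ref{compare} and the continuity of $G$, the pair $(X_n,G(\widehat\cT))$ under $\P_n$ converges in law to $(\sT,G(\sT))$.

Let $\Phi$ be a function of a rooted measured compact metric space and a real number that is $1$-Lipschitz and bounded by $1$. Write $\E_n$ for the expectation under $\P_n$. The last convergence, \eqref{lusin} and \eqref{close} give
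\[
\limsup_{n\to\infty}\Big|\E_n\big[\Phi(X_n,V(\cT))\big]-\E\big[\Phi(\sT,\dil_\delta(\sT))\big]\Big|\leq(5+2C)\,\varepsilon .
\]
As $\varepsilon$ is arbitrary, $(X_n,V(\cT))$ under $\P_n$ converges in law to $(\sT,\dil_\delta(\sT))$. Finally,
\[
\tfrac{a_n}{n}\,\delta^{\tHS(\ftau)}=\tfrac{a_n}{n}R(\cT)\cdot V(\cT),
\]
and the first factor tends to $1$ in probability by Lemma~\ref{compare}. These variables and their limit take values in $(0,\infty)$, so the convergence also holds on that space.
\end{proof}

\end{document}
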